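# A short proof that graphic TSP cost can be estimated below factor two in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Kannan and Khanna proved that the cost of graphic TSP can be estimated within a factor $2-\varepsilon_0$ in $\tilde O(n)$ time using distance queries. The known proofs rely on the Mömke–Svensson tour bound and on a sublinear-time estimator for matching size. We give a short proof from first principles that imports neither. It achieves factor $23/12+\varepsilon$ in time $O(n/\varepsilon^3)$.

## 1. Introduction

Let $G=(V,E)$ be an unknown connected, unweighted, simple graph on $n\ge2$ vertices, with shortest-path metric $d$. Let $T=T(G)$ be the minimum cost of a travelling salesman tour in $(V,d)$. An algorithm may query a distance $d(u,v)$, or draw a uniformly random vertex, in unit time.

The main theorem of Chen, Kannan and Khanna [5, Theorem 1] says that a randomized algorithm can estimate $T$ within a factor $2-\varepsilon_0$ in $\tilde O(n)$ time, for some constant $\varepsilon_0>0$. We prove it in the following stronger form.

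> **Theorem.** For every $\varepsilon\in(0,1)$ there is a randomized algorithm that runs in time $O(n/\varepsilon^3)$ and, with probability at least $2/3$, outputs a number $\widehat T$ with
> $$T\le \widehat T\le\left(\tfrac{23}{12}+\varepsilon\right)T .$$

Taking $\varepsilon=1/84$ gives factor $27/14$, so the theorem also implies [5, Theorem 2]. The dependence on $n$ is optimal, since any constant factor below $2$ needs $\Omega(n)$ queries [5, Section 6.1]. The separate results of [5] on streaming, $(1,2)$-TSP and lower bounds are not treated here.

### Previous results

| Source | Factor | Time for fixed $\varepsilon$ |
|---|---|---|
| Chen, Kannan, Khanna [5] | $2-\varepsilon_0$ | $\tilde O(n)$ |
| Chen, Kannan, Khanna [5] | $27/14$ | $\tilde O(n^{3/2})$ |
| Behnezhad [3] | $27/14$ | $\tilde O(n)$ |
| Behnezhad, Roghani, Rubinstein, Saberi [4] | $11/6+\varepsilon$ | $\tilde O(n)$ |
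| Behnezhad, Roghani, Rubinstein, Saberi [4] | $5/3+\varepsilon$ | $n^{2-\Omega(1)}$ |

Factors below $2$ are also known for a wider class of metrics [6] and, recently, for all metrics [2]. Those algorithms do not run in near-linear time.

The near-linear results all follow the framework of [5], which has two substantial inputs.

* **A tour bound.** It is obtained by applying the theorem of Mömke and Svensson [12, 15] to an ear decomposition of each block of $G$.
* **A matching-size estimator.** In [5] this is the estimator of Kapralov et al. [9], combined with a reduction between query models [14]. Later work uses Behnezhad's analysis of random greedy matching [3]. That analysis needs a charging argument between permutations, a bound on the parallel depth of the greedy algorithm, and another reduction between query models.

### What is new

The proof in Sections 2–5 uses only Euler circuits, breadth-first search, and the inequalities of Markov and Chebyshev. There are three simplifications.

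1. We run random greedy *independent set* on $G$ itself. The expected number of surviving vertices gives a lower bound on $T$ and, together with the number of bridges, an upper bound. The algorithm needs no matching oracle or auxiliary graph.
2. We sample vertices *with replacement*. The running-time analysis then reduces to permuting three independent random vertices (Lemma 3).
3. An induction that contracts an arbitrary cycle replaces the block decomposition and the Mömke–Svensson theorem (Lemma 1).

The running time has no logarithmic factors. The factor $23/12$ is better than those of [3, 5] but worse than the $11/6$ of [4]. Section 6, which the theorem does not use, shows that the same samples give $11/6+\varepsilon$ if one imports the sharper known tour bound.

### Sources of ideas

The symmetry in Lemma 2 is Veldt's [16]. He used it to show that the complement of a random greedy independent set is, in expectation, a 2-approximate vertex cover. The same process is used to find approximate matchings in [1, 11].

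The recursive procedure in Section 3 is that of Nguyen and Onak [13], first analysed by Yoshida, Yamamoto and Ito [17]. For random permutations, Mahabadi et al. [10] deduced an $O(n)$ bound on its adjacency-matrix queries from [17], using a coupling and a ballot argument. Dalirrooyfard, Makarychev and Mitrović [7] simplified [17] with a supermartingale that counts two kinds of paths. The cancellation in their proof inspired Lemma 3, which bounds the matrix queries directly and counts no paths.

The parity correction in Lemma 1 is the usual one from ear inductions [15]. The idea of estimating the number of bridges is from [4], and Lemma 4 extends a test in [5] for vertices of degree two.

## 2. Tours and fractional matchings

A *route* in $G$ is a connected multigraph on $V$ in which all degrees are even and every edge is a copy of an edge of $G$. The minimum number of edges in a route is $T$. Indeed, a tour can be expanded into shortest paths, and an Euler circuit of a route can be shortcut to a tour. For a one-vertex graph we put $T=0$.

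A *fractional matching* is a vector $x\in\mathbb R_{\ge0}^E$ with total weight at most $1$ at each vertex. Write $|x|=\sum_e x_e$. Let $b$ be the number of bridges of $G$.

**Lemma 1.** *For every fractional matching $x$,*
$$n-1+b\;\le\; T\;\le\; 2(n-1)-\tfrac13\,(|x|-b).$$

*Proof.* A route contains a spanning tree. It also contains a second copy of each bridge, because it crosses every cut an even number of times. This gives the lower bound.

Setting $x$ to zero on the bridges lowers $|x|$ by at most $b$. So it suffices to show that $T\le 2(n-1)-|x|/3$ when $x$ vanishes on bridges. We use induction on $n\ge1$. If $G$ is a tree, then $x=0$ and we double every edge.

Otherwise let $C$ be any cycle, of length $k\ge3$. Contract $C$, delete loops and merge parallel edges, obtaining a graph $G'$ on $n-k+1$ vertices. Let $x'$ equal $x$ on edges with no endpoint on $C$, and zero on the other edges of $G'$. Then $|x'|\ge|x|-k$. A non-bridge with no endpoint on $C$ remains a non-bridge, so $x'$ vanishes on the bridges of $G'$. By induction, $G'$ has a route with at most $2(n-k)-(|x|-k)/3$ edges.

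Lift these edges back to $G$. Every vertex is now connected to some vertex of $C$. The vertices of odd degree all lie on $C$, and their number is even.

* If there are none, add the $k$ edges of $C$.
* Otherwise they cut $C$ into an even number of arcs. Colour the arcs alternately red and blue, so that at most $k/2$ edges are blue. Add each red edge once, and add all but one of the blue edges twice. This adds at most $3k/2-2$ edges.

In both cases the added edges connect the vertices of $C$ and make all degrees even, so we have a route. Since $k\ge3$, we added at most $5k/3-2$ edges. Hence
$$T\le 2(n-k)-\frac{|x|-k}{3}+\frac{5k}{3}-2=2(n-1)-\frac{|x|}{3}.\qquad\blacksquare$$

## 3. A greedy process

Fix an integer $K\ge1$ and put $m=Kn$. Draw *pivots* $p_1,\dots,p_m$ independently and uniformly from $V$. Initially every vertex is alive. At step $t$, if $p_t$ is alive, it kills all its living neighbours and stays alive itself. If $p_t$ is dead, nothing happens.

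Let $a_t(v)\in\{0,1\}$ indicate that $v$ is alive after $t$ steps. Let
$$s=\sum_{v\in V}\mathbb E\,a_m(v)$$
be the expected number of survivors.

**Lemma 2.** *The graph $G$ has a fractional matching $x$ with $|x|=(n-s)/2$. Moreover, $2s\le T+n/K$.*

*Proof.* For an edge $uv$, the probability that $u$ kills $v$ is
$$x_{uv}=\frac1n\sum_{t=0}^{m-1}\mathbb E[a_t(u)a_t(v)].$$
This is symmetric in $u$ and $v$. A vertex is killed at most once, so the total weight at $v$ is $1-\mathbb E\,a_m(v)\le1$. Thus $x$ is a fractional matching, and summing over $v$ gives $2|x|=n-s$.

Since $a_t\ge a_m$, every edge $uv$ satisfies $1\ge x_{uv}\ge K\,\mathbb E[a_m(u)a_m(v)]$. Also $a_m(u)+a_m(v)\le1+a_m(u)a_m(v)$. Therefore
$$\mathbb E\,a_m(u)+\mathbb E\,a_m(v)\le d(u,v)+1/K. \tag{1}$$
Inequality (1) also holds when $d(u,v)\ge2$, since its left side is at most $2$. Summing it over the $n$ consecutive pairs of an optimal tour gives $2s\le T+n/K$. $\blacksquare$

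A vertex $v$ is dead after $t$ steps exactly when, for some $i\le t$, the pivot $p_i$ is adjacent to $v$ and $a_{i-1}(p_i)=1$. So the following procedure returns $a_t(v)$.

```
Alive(v, t):
    for i = 1, ..., t:
        if d(v, p_i) = 1:
            if Alive(p_i, i-1) = 1: return 0
    return 1
```

Let $c_t(v)$ be the number of distance queries made by $\mathrm{Alive}(v,t)$, including those in recursive calls. Every recursive call follows a query, so the running time is $O(1+c_t(v))$.

**Lemma 3.** *If $v$ is a uniformly random vertex independent of the pivots, then $\mathbb E\,c_m(v)\le m$.*

*Proof.* For $0\le t<m$ put $\delta_t=\mathbb E[c_{t+1}(v)-c_t(v)]$. Since $c_0=0$ and $\delta_0=1$, it suffices to show that $\delta_t$ is non-increasing.

Let $e(y,z)\in\{0,1\}$ indicate adjacency, and put $g_t(y,z)=1+e(y,z)\,c_t(z)$. The functions $a_t,c_t,g_t$ depend only on $p_1,\dots,p_t$. Write $w=p_{t+1}$. For every vertex $y$,
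$$a_t(y)-a_{t+1}(y)=a_t(w)\,e(w,y)\,a_t(y), \tag{2}$$
$$c_{t+1}(y)-c_t(y)=a_t(y)\,g_t(y,w). \tag{3}$$
Equation (2) is the rule of the process. Equation (3) holds because iteration $t+1$ of the loop is reached exactly when $a_t(y)=1$, and it then makes $g_t(y,w)$ queries.

Let $u$ be one more independent uniform vertex. Replacing $w$ by $u$ in (3) does not change the expectation, so for each $t$,
$$\delta_t=\mathbb E[a_t(v)\,g_t(v,u)].$$
Using (2), (3) and $a_{t+1}\le a_t$, we get
$$
\begin{aligned}
\delta_{t+1}-\delta_t
&=\mathbb E\big[a_{t+1}(v)\,e(v,u)\,\big(c_{t+1}(u)-c_t(u)\big)\big]-\mathbb E\big[\big(a_t(v)-a_{t+1}(v)\big)\,g_t(v,u)\big]\\
&\le\mathbb E\big[a_t(v)\,e(v,u)\,a_t(u)\,g_t(u,w)\big]-\mathbb E\big[a_t(w)\,e(w,v)\,a_t(v)\,g_t(v,u)\big].
\end{aligned}
$$
Given $p_1,\dots,p_t$, the vertices $u,v,w$ are independent and uniform. Renaming $(v,u,w)$ as $(w,v,u)$ turns the first expectation in the last line into the second. So that line equals $0$. $\blacksquare$

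## 4. Counting bridges

**Lemma 4.** *An edge $uv$ is not a bridge if and only if there are a neighbour $z\ne u$ of $v$ and a vertex $w$ such that*
$$\max\{d(w,u),\,d(w,z)\}\le d(w,v).$$

*Proof.* Given such $z$ and $w$, shortest paths from $w$ to $u$ and from $w$ to $z$ avoid $v$. Together with the edge $zv$, they connect $u$ to $v$ without using $uv$.

Conversely, take a shortest cycle through $uv$, of length $k$. Let $z$ be the other neighbour of $v$ on the cycle, and let $w$ be $\lfloor k/2\rfloor$ steps from $v$ along it. The two arcs from $w$ to $v$ have length at most $\lceil k/2\rceil$. One ends with $uv$ and the other with $zv$, so $d(w,u)$ and $d(w,z)$ are at most $\lfloor k/2\rfloor$.

Suppose $d(w,v)<\lfloor k/2\rfloor$. Then a shortest $w$–$v$ path and one of the two arcs form a closed walk of length less than $k$ that uses $uv$ exactly once. This walk contains a shorter cycle through $uv$, a contradiction. $\blacksquare$

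Fix a vertex $r$. The *far end* of a bridge is its endpoint farther from $r$. Let $B$ be the set of far ends that have degree at most $K$.

**Lemma 5.** *We have $b-n/K\le|B|\le b$, and membership in $B$ can be decided in time $O(Kn)$.*

*Proof.* Consider a breadth-first search tree rooted at $r$. Each bridge joins its far end $v$ to the parent of $v$, so there are exactly $b$ far ends. Every other neighbour of such a $v$ can be reached from $r$ only through $v$, and is therefore a child of $v$. A far end of degree greater than $K$ thus has at least $K$ children, so there are at most $n/K$ of them.

To test a vertex $v$, list its neighbours using $n$ queries. Reject if $v=r$ or $\deg v>K$. Otherwise choose a neighbour $u$ closer to $r$ than $v$ is. If $v$ is a far end, this must be its parent. Hence $v\in B$ exactly when $uv$ is a bridge. By Lemma 4, this can be decided by trying at most $Kn$ pairs $(z,w)$. $\blacksquare$

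## 5. Proof of the theorem

Define
$$U=2(n-1)-\frac13\Big(\frac{n-s}{2}-b\Big)=\frac{11}{6}n-2+\frac s6+\frac b3 .$$
Lemmas 1 and 2 give $T\le U$. They also give $n-1+b\le T$ and $2s\le T+n/K$, and trivially $n\le T$. Therefore
$$T\;\le\; U\;\le\;\frac32\,n+\frac13\,(n-1+b)+\frac1{12}\,(2s)\;\le\;\frac{23}{12}\,T+\frac{n}{12K}. \tag{4}$$
It remains to estimate $U$ by sampling.

**Algorithm.** Put $K=\lceil4/\varepsilon\rceil$ and run $K^2$ independent trials. In each trial, draw a uniform vertex $v$ and fresh pivots $p_1,\dots,p_m$, and compute
$$X=\tfrac16\,\mathrm{Alive}(v,m)+\tfrac13\,\mathbf 1[v\in B].$$
Let $\bar X$ be the average over the trials, and output
$$\widehat T=\tfrac{11}{6}n-2+n\bar X+2n/K .$$

**Accuracy.** We have $n\,\mathbb EX=s/6+|B|/3$. By Lemma 5,
$$U+\frac{5n}{3K}\le\mathbb E\,\widehat T\le U+\frac{2n}{K}.$$
Since $0\le X\le1/2$, the variance of $\bar X$ is at most $1/(16K^2)$. By Chebyshev's inequality, $|\widehat T-\mathbb E\,\widehat T|\le n/K$ with probability at least $15/16$. In that event $U\le\widehat T\le U+3n/K$. Then (4) and $n\le T$ give
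$$T\le\widehat T\le\Big(\frac{23}{12}+\frac4K\Big)T\le\Big(\frac{23}{12}+\varepsilon\Big)T .$$

**Time.** Drawing the pivots and testing membership in $B$ take $O(K^3n)$ time in total. By Lemma 3, the calls to $\mathrm{Alive}$ make at most $K^3n$ queries in total in expectation. Abort, with an arbitrary output, if they exceed $4K^3n$ queries. By Markov's inequality this happens with probability at most $1/4$.

The running time is now $O(K^3n)=O(n/\varepsilon^3)$ in the worst case. The failure probability is at most $1/16+1/4<1/3$. $\blacksquare$

As usual, the median of $O(\log(1/\eta))$ independent runs fails with probability at most $\eta$.

## 6. Two further consequences

This section is not part of the proof of the theorem, and it uses published results. Let $\nu$ be the maximum size of a matching in $G$.

**Matching size.** Edmonds [8] proved that a fractional matching is a convex combination of matchings if it puts weight at most $(|S|-1)/2$ inside every vertex set $S$ of odd size.

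The vector $x$ of Lemma 2 meets this condition. A vertex that kills is never killed, because all its neighbours are then dead. So at most $|S|-1$ vertices of $S$ are killed by vertices of $S$, and the expected number of such vertices is twice the weight of $x$ inside $S$. Hence $(n-s)/2\le\nu$. Summing (1) over a maximum matching gives a bound in the other direction, so
$$(1-1/K)\,\nu\le n-s\le2\nu. \tag{5}$$

Neither (5) nor Lemma 3 needs $G$ to be connected, and $\mathrm{Alive}$ only tests adjacency. Sampling as in Section 5 therefore estimates $\nu$ within a factor $2$ and additive error $\varepsilon n$, with probability at least $2/3$, in $O(n/\varepsilon^3)$ time in the adjacency-matrix model. Taking medians recovers Behnezhad's $\tilde O(n/\varepsilon^3)$ high-probability bound for matching size in that model [3].

**The factor $11/6$.** From the Mömke–Svensson theorem, [5, proof of Lemma 2.9] derives $T\le2(n-1)-\frac23(\nu-b)$ for every connected graph. Put $U'=\frac53n-2+\frac s3+\frac{2b}3$. That bound, (5), and the lower bounds on $T$ used in (4) give
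$$T\le U'\le n+\tfrac23(n-1+b)+\tfrac16(2s)\le\tfrac{11}{6}T+\tfrac{n}{6K}.$$
Run the same trials and output $\frac53n-2+2n\bar X+4n/K$. On the success event of Section 5, this lies between $U'$ and $U'+6n/K$. Taking $K=\lceil7/\varepsilon\rceil$ gives the factor $11/6+\varepsilon$ of [4] in time $O(n/\varepsilon^3)$.
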